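# Exact low-temperature conductance of a quantum dot with any number of nearly open channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum dot attached to its leads by $k$ channels whose reflection amplitudes are small and otherwise arbitrary. Between the Coulomb blockade peaks the low-temperature conductance is proportional to $T^2$. We find the coefficient in closed form for every $k$, as a function of the gate voltage and of all the reflection amplitudes. The result is non-perturbative in the backscattering. It includes electrons with spin in two single-mode contacts ($k=4$), for which no free-fermion solution is available. When these two contacts are unequal, we also find the height and width of the peaks, and an upper bound on the conductance throughout the crossover. The derivation uses a conservation law whose anomaly is proportional to the electric current.

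---

The conductance of a small conducting island oscillates with the gate voltage once the temperature $T$ falls below the charging energy $E_C$. For opaque contacts the valleys of these oscillations are well understood. Current flows by inelastic co-tunneling, in which one electron enters the island while another leaves it, and second-order perturbation theory gives $G\propto T^2$ [1].

Point contacts allow one to reach the opposite limit, where the reflection amplitudes $r_j$ of all $k$ channels are small [2–5]. Backscattering then grows as $T$ decreases, and the blockade is eventually restored. The co-tunneling amplitude is generated at strong coupling, so no finite order in $r_j$ determines it. Here we calculate this amplitude exactly for any $k\ge2$, any ratios $r_i/r_j$, and any gate voltage off resonance.

Furusaki and Matveev [4] solved two cases by fermionization. For two spinless channels they found

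$$
G=\frac{G_0}{2}\int\frac{dE}{4T\cosh^2(E/2T)}\,\frac{E^2}{E^2+\Gamma_0^2},\qquad
\Gamma_0=\frac{2\gamma E_C}{\pi^2}\,\bigl|r_1+r_2e^{i\theta}\bigr|^2 .
\tag{1}
$$

Here $G_0=e^2/h$, $\ln\gamma$ is Euler's constant, and $\theta=2\pi N$, where $N$ is the dimensionless gate voltage. We set $\hbar=k_B=1$. For electrons with spin they treated an almost closed left contact and an almost open right one, and obtained the line shape

$$
G=\frac{G_{\max}}{\pi}\int dE\,\frac{\Gamma_R}{E^2+\Gamma_R^2}\,
\frac{1+(E/\pi T)^2}{\cosh^2(E/2T)} .
\tag{2}
$$

In this formula $G_{\max}\propto T$, and $\Gamma_R$ is the width $\Gamma_0$ for the two spin channels of the right contact. For two nearly open contacts with spin they obtained the term of order $r^2$ and left the divergent series unsummed.

Later work on $k\ge3$ has mostly concerned resonance or thermodynamics. The resonant conductance of identical channels at $T=0$ is known from conformal field theory [6]. Crossovers to this fixed point have been computed by the numerical [5] and functional [7] renormalization groups and by Monte Carlo methods [8]. The resonant entropy is known for $k=3$ [9], and Lukyanov proposed a partition function for $k$ identical channels at any $N$ [10]. Exact currents are available when all reflecting channels are identical and equally biased [10,11], but that geometry has no Coulomb oscillations. To our knowledge the valley conductance has not been calculated analytically for $k\ge3$ nearly open channels. In the three-channel experiment [5], the corresponding energy scale was taken to be proportional to $|\cos\pi N|^{5/3}$, with a fitted prefactor.

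Our calculation has two steps. We first derive an operator identity to all orders in the backscattering. We then apply it at the low-energy fixed point. The second step takes as input the standard Fermi-liquid description of the valleys [3,4,12]: the charge passed through each channel is pinned, at a value that depends smoothly on the parameters. The idea of fixing Fermi-liquid couplings by integrability goes back to Lesage and Saleur [13], but we will not need a Bethe ansatz.

We use the model of Refs. [2–4], in which the level spacing of the dot is negligible. Let $Q_j$ be the number of electrons that have entered the dot through channel $j$. After bosonization,

$$
H=H_0+E_C\Bigl(\sum_jQ_j-N\Bigr)^2-\frac D\pi\sum_j r_j\cos2\pi Q_j ,
\tag{3}
$$

where $H_0$ describes $k$ ballistic channels, $D$ is the bandwidth, and $r_j>0$. The resonances are at half-integer $N$, and by symmetry it is enough to consider $0<\theta<\pi$.

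At $T\ll E_C$ one can average over the total charge [3]. The remaining fields are $\phi_j=2\pi(Q_j-k^{-1}\sum_lQ_l)$. Their Gaussian imaginary-time weight is multiplied by $\exp\int U\,d\tau$, with

$$
\begin{gathered}
U=\sum_j(\lambda_j\Psi_j+\bar\lambda_j\bar\Psi_j),\qquad
\Psi_j=e^{i\phi_j},\qquad \bar\Psi_j=e^{-i\phi_j},\\
\langle\phi_i(\tau)\phi_j(0)\rangle_0=-2\Bigl(\delta_{ij}-\frac1k\Bigr)\ln|\tau|,\qquad
\lambda_j=\frac{r_j}{2\pi}\Bigl(\frac{k\gamma E_C}{\pi}\Bigr)^{1/k}e^{i\theta_j}.
\end{gathered}
\tag{4}
$$

All composite operators are normal ordered. At finite temperature $\tau$ in the logarithm is replaced by $\sin(\pi T\tau)/\pi T$. Shifts of the fields change the individual phases $\theta_j$ but preserve $\sum_j\theta_j=\theta$. We write

$$
z_j=|\lambda_j|^2,\qquad \ell_j=\ln\lambda_j,\qquad \Lambda=\prod_j\lambda_j=y+is .
$$

Since $\Psi_j$ has dimension $1-1/k$, a natural energy scale is

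$$
E_0=\frac{2k\gamma E_C}{\pi}\,\frac{r_1r_2\cdots r_k}{\Gamma(1-1/k)^k}.
\tag{5}
$$

Our results are exact for the model (4). It describes the limit $r_j\to0$ at fixed $r_i/r_j$ and $T/E_0$.

We continue the fields to complex time $\zeta$ by replacing $\ln|\tau|$ with $\ln\zeta$, and define

$$
b_j=\tfrac i2\,\partial\phi_j,\qquad d_{ij}=b_i-b_j,\qquad A_{ij}=e^{i(\phi_i-\phi_j)}\quad(i\ne j).
$$

Then $\partial\Psi_i=2b_i\Psi_i$. In each integrand of the perturbation series these fields are meromorphic in $\zeta$. By Wick's theorem their singular parts at the insertions of $U$ are

$$
\begin{gathered}
b_j(\zeta)\Psi_i(\tau)\simeq\frac{\delta_{ij}-1/k}{\zeta-\tau}\,\Psi_i,\\
d_{ij}^2(\zeta)\Psi_i(\tau)\simeq A_{ij}(\zeta)\Psi_j(\tau)\simeq
\frac{\Psi_i}{(\zeta-\tau)^2}+\frac{2d_{ij}\Psi_i}{\zeta-\tau}.
\end{gathered}
\tag{6}
$$

The product $A_{ij}\Psi_l$ is regular for $l\ne j$. The formulas for $\bar\Psi$ follow from the conjugation $\phi\to-\phi$, $\lambda\leftrightarrow\bar\lambda$.

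The boundary values $O^\pm=O(\tau\pm i0)$ are the incoming and outgoing fields. They satisfy

$$
b_j^++b_j^-=i\dot\phi_j,\qquad
b_j^--b_j^+=2\pi i\sum_l\Bigl(\delta_{jl}-\frac1k\Bigr)(\lambda_l\Psi_l-\bar\lambda_l\bar\Psi_l),
\tag{7}
$$

where a dot denotes $\partial_\tau$. The first combination is $2\pi$ times the particle current in channel $j$.

We now derive the conservation law. Choose real constants $v_j$ with $\sum_jv_j=0$, and define

$$
\begin{gathered}
J=\sum_jv_jb_j,\qquad B_{ij}=\frac{v_i-v_j}{k(z_i-z_j)},\\
P=\frac12\sum_jv_jb_j^2+\sum_{i\ne j}B_{ij}\Bigl[\frac{z_i+z_j}{4}\,d_{ij}^2-\lambda_i\bar\lambda_jA_{ij}\Bigr].
\end{gathered}
\tag{8}
$$

If $z_i=z_j$ we require $v_i=v_j$, and $B_{ij}=B_{ji}$ may then be any real constant. Densities of this type generate the Hamiltonians of the generalized affine Gaudin model of Kotousov and Lukyanov [14]; see also Ref. [15]. The new point is that in the Coulomb blockade problem their conservation is anomalous.

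It will be useful to let the couplings depend on $\tau$, with all differences $z_i-z_j$ held fixed. The $B_{ij}$ are then constant. The other coefficients in $P(\zeta)$ are evaluated at time $\zeta$. Equation (6) gives

$$
P(\zeta)U(\tau)\simeq\sum_i\left\{
\frac{(\frac12-\frac1k)v_i\lambda_i+\sum_jC_{ij}}{(\zeta-\tau)^2}
+\frac{\lambda_i(v_ib_i-J/k)+2\sum_jC_{ij}d_{ij}}{\zeta-\tau}\right\}\Psi_i+\text{conj.},
\tag{9}
$$

where $\lambda_i=\lambda_i(\tau)$, the inner sums run over $j\ne i$, and

$$
C_{ij}=B_{ij}\Bigl\{\tfrac12[z_i(\zeta)+z_j(\zeta)]\,\lambda_i(\tau)-\lambda_i(\zeta)\bar\lambda_j(\zeta)\lambda_j(\tau)\Bigr\}.
$$

At $\zeta=\tau$, using $\dot z_i=\dot z_j$, we have

$$
C_{ij}=\frac{\lambda_i(v_i-v_j)}{2k},\qquad
\partial_\zeta C_{ij}=\lambda_iB_{ij}z_j(\dot\ell_j-\dot\ell_i).
$$

Because $\sum_j(v_i-v_j)d_{ij}=kv_ib_i+J$, the second numerator in (9) becomes $2v_i\lambda_ib_i$. The first becomes $(1-1/k)v_i\lambda_i$.

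The integral of $(P^--P^+)/2\pi i$ against a test function $f$ is the sum of the residues of $fP$. Each insertion of $U$ therefore contributes

$$
\sum_i\Bigl[\partial_\tau(fv_i\lambda_i\Psi_i)+\Bigl(f\kappa_i-\frac{\dot fv_i}{k}\Bigr)\lambda_i\Psi_i\Bigr]+\text{conj.},
\tag{10}
$$

with

$$
\kappa_i=-v_i\dot\ell_i+\sum_jB_{ij}z_j(\dot\ell_j-\dot\ell_i).
\tag{11}
$$

The relations $\sum_jB_{ij}(z_i-z_j)=v_i$ and $z_i\,\mathrm{Re}\,\dot\ell_i=z_j\,\mathrm{Re}\,\dot\ell_j$ imply $\sum_i\kappa_i=0$ and $\mathrm{Re}\,\kappa_i=0$. By Eq. (7), the terms with $\kappa_i$ then add up to $f\sum_i\kappa_i(b_i^--b_i^+)/2\pi i$.

The total derivative in (10) leaves surface terms where insertions collide. We regulate collisions by a cutoff $\epsilon$ that is even under $\tau\to-\tau$ and does not depend on the channel or sign of an insertion. Such a cutoff does not affect the algebra above.

Suppose that $n\ge2$ insertions fuse into an exponential of dimension $\Delta$. At order $m$ of the gradient expansion about their center, the surface term scales as

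$$
\epsilon^{\,n/k+\Delta+m-2}.
$$

The total derivative is odd under reflection of the cluster, so only odd $m$ contribute. Every nontrivial exponential has $\Delta\ge1-1/k$. A term can therefore survive at $\epsilon\to0$ only if $m=1$, $\Delta=0$ and $n\le k$.

There are two kinds of such clusters. Those of the first kind are neutral in each channel. Reversing all their signs cancels the terms with $\dot\phi_j$ and $\dot\theta_j$. What remains is a c-number, linear in $\dot f$ and $f\dot z_j$, with coefficients polynomial in the $z_j$. All the $z_j$ depend on time through one common shift, so this adds only a total derivative to $P^--P^+$.

The clusters of the second kind are $\Psi_1\Psi_2\cdots\Psi_k$ and its conjugate. Put $\tau_j=\tau+\xi_j$ with $\sum_j\xi_j=0$. Since $\sum_j\phi_j=0$, the integrand is

$$
\Lambda\,W(\xi)\Bigl[1+\sum_l\xi_l\eta_l+\dots\Bigr],\qquad
W=\prod_{i<j}|\xi_i-\xi_j|^{-2/k},\qquad \eta_l=\dot\ell_l+i\dot\phi_l .
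$$

The function $W$ is homogeneous of degree $1-k$ and is integrable on spheres. After symmetrization over channels, the surface term is proportional to the flux of the divergence-free vector field $\xi W$. We may thus take the cutoff surface to be $|\xi|=\epsilon$, with the measure defined by $\prod_jd\tau_j=d\tau\,dS\,d|\xi|$. The surface term is

$$
-\int d\tau\,\Lambda\oint\frac{dS}{\epsilon}\,W\sum_jv_j\xi_j\,(f+\xi_j\dot f)\Bigl(1+\sum_l\xi_l\eta_l\Bigr)
=-K\int d\tau\,f\Lambda\sum_jv_j\eta_j .
\tag{12}
$$

Here we used permutation symmetry to write $\oint dS\,W\xi_j\xi_l/\epsilon=K(\delta_{jl}-1/k)$.

The constant $K$ follows from Dyson's integral [16], which for $a<1/k$ reads

$$
\int_0^{2\pi}\prod_jd\tau_j\prod_{i<j}|e^{i\tau_i}-e^{i\tau_j}|^{-2a}
=\frac{(2\pi)^k\,\Gamma(1-ka)}{\Gamma(1-a)^k}.
$$

Its pole at $a=1/k$ comes from the collision of all $k$ points. On a sphere of radius $R$ we have $\oint dS\,W=(k-1)K/R$. The singular part of the integral is therefore

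$$
2\pi(k-1)K\int_0 dR\,R^{-1+(k-1)(1-ka)}\simeq\frac{2\pi K}{1-ka}.
$$

Comparing the residues, we find

$$
K=\frac{(2\pi)^{k-1}}{\Gamma(1-1/k)^k},\qquad 4\pi Ks=E_0\sin\theta\equiv\sigma .
\tag{13}
$$

Adding (10), (12) and the conjugate of (12), we obtain

$$
P^--P^+=4\pi iK\sum_jv_j\Bigl[s(\dot\theta_j+\dot\phi_j)-y\,\partial_\tau\ln|\lambda_j|\Bigr]
+\sum_j\kappa_j(b_j^--b_j^+)+\partial_\tau(\dots),
\tag{14}
$$

where the last term is the derivative of a local operator. For constant couplings this reduces to

$$
P^--P^+=\sigma\,(J^++J^-)+\partial_\tau(\dots).
\tag{15}
$$

Thus the dc current, an operator of dimension one, equals a difference of two densities of dimension two divided by the energy $\sigma$.

Equation (15) bounds the conductance without any assumption about the fixed point. For Hermitian operators define the equilibrium scalar product $(X,Y)=\int dt\,\langle X(t)Y(0)\rangle_c$, in which time derivatives drop out. The incoming fields have free thermal correlators by causality, and the outgoing ones by the symmetry $\tau\to-\tau$. Hence $(J^\pm,P^\pm)=0$ and

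$$
(J^\pm,J^\pm)=n_1=\pi T\sum_jv_j^2,\qquad (P^\pm,P^\pm)=n_2=\tfrac43\,c\,(\pi T)^3,
$$

where $c$ is defined by $\langle P(\zeta)P(0)\rangle_0=c/\zeta^4$ at $T=0$.

By (15), the operator $X=P^++\sigma J^+$ is equivalent to $P^--\sigma J^-$. It follows that $(X,J^+-J^-)=2\sigma n_1$ and $(X,X)=n_2+\sigma^2n_1$. The Schwarz inequality, used as in Mazur's bound [17], gives

$$
\frac{\|J^++J^-\|^2}{4n_1}=1-\frac{\|J^+-J^-\|^2}{4n_1}\le\frac{n_2}{n_2+\sigma^2n_1}.
\tag{16}
$$

By the Kubo formula, the left side is the conductance for voltages $V_j\propto v_j$, divided by its ballistic value.

For two contacts with spin, the amplitudes are $(r_L,r_L,r_R,r_R)$. We take $v=(1,1,-1,-1)$ and set $B_{ij}=0$ within each contact. Let $\mu=(r_L^2+r_R^2)/(r_L^2-r_R^2)$. The quadratic terms in $P$ contribute $(3\mu^2+1)/4$ to $c$, and the $A_{ij}$ contribute $(\mu^2-1)/2$. Therefore

$$
G\le G_0\left[1+\frac{12\,E_0^2\sin^2\theta}{\pi^2(5\mu^2-1)\,T^2}\right]^{-1}.
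\tag{17}
$$

This holds at every $T/E_0$. For $r_L\ne r_R$ and $\sin\theta\ne0$, it forces $G$ to vanish at least as fast as $T^2$.

We turn to the coefficient of $T^2$. We take the $r_j$ to be distinct; equal amplitudes, and the point $\theta=0$, follow by continuity. At low energies the fields are pinned at values $\phi_j^*$. Define $\alpha_j=\theta_j+\phi_j^*$, so that $\sum_j\alpha_j=\theta$. Physically, $\alpha_j/2\pi$ is the share of the dot's charge supplied by channel $j$.

Shift the fields so that $\phi_j^*=0$ and $\lambda_j=|\lambda_j|e^{i\alpha_j}$. At the fixed point $b_j^-=-b_j^+$ and $A_{ij}^-=A_{ji}^+$. The leading corrections to the fixed-point Hamiltonian have dimension two:

$$
H'=-\sum_{i\ne j}t_{ij}A_{ij}^+-\sum_{i,j}u_{ij}b_i^+b_j^+ .
$$

The operator $A_{ij}$ moves one electron into the dot and another out of it through channels $i$ and $j$. Thus $t_{ij}$ is the co-tunneling amplitude.

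We expand both sides of (15) in incoming fields, using $b_l(\zeta)A_{ij}(\tau)\simeq(\delta_{li}-\delta_{lj})A_{ij}/(\zeta-\tau)$. The terms with $u_{ij}$ add only derivatives to the current. Up to total derivatives and operators of dimension three or more,

$$
\begin{aligned}
J^++J^-&=-2\pi i\sum_{i\ne j}t_{ij}(v_i-v_j)A_{ij}^+,\\
P^--P^+&=2i\sum_{i\ne j}B_{ij}|\lambda_i\lambda_j|\sin(\alpha_i-\alpha_j)\,A_{ij}^+ .
\end{aligned}
\tag{18}
$$

The $A_{ij}$ are linearly independent modulo derivatives, so Eq. (15) requires

$$
t_{ij}=\frac{r_ir_j\,\sin(\alpha_j-\alpha_i)}{\pi kE_0\,(r_i^2-r_j^2)\sin\theta}.
\tag{19}
$$

It remains to find the $\alpha_j$. This is a problem of adiabatic pumping, solved for $k=2$ by Aleiner and Andreev [18]. For general $k$ we use Eq. (14).

Take the couplings around an analytic closed loop, at fixed $z_i-z_j$, in a long imaginary time $L=1/T$. Average (14) and integrate over the loop. The contours for $P^\pm$ and $b_j^\pm$ can be moved to a distance of order $L$ from the real axis, where $\langle P\rangle=O(L^{-2})$ and $\langle b_j\rangle=O(L^{-1})$. Since $\kappa_j=O(L^{-1})$, these terms disappear as $L\to\infty$. The pinned fields follow the couplings, so $\dot\theta_j+\langle\dot\phi_j\rangle\to\dot\alpha_j$. We are left with

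$$
\oint\sum_jv_j\bigl(s\,d\alpha_j-y\,d\ln|\lambda_j|\bigr)=0 .
\tag{20}
$$

At fixed $z_i-z_j$, the variables $y$ and $s$ determine $\theta$ and all the $z_j$. Equation (20) says that a one-form in the $(y,s)$ plane, cut along the resonance line $\theta=\pi$, is closed:

$$
\sum_jv_j\bigl(\partial_y\alpha_j+\partial_s\ln|\lambda_j|\bigr)=0 .
$$

In this plane $d\ln|\lambda_j|=p_j\,d\ln|\Lambda|$, where $p_j=z_j^{-1}/\sum_lz_l^{-1}$. Also $\partial_s\ln|\Lambda|=-\partial_y\theta$. Since $v$ is any vector with zero sum, $\partial_y\alpha_j-p_j\partial_y\theta$ does not depend on $j$. Its sum over $j$ vanishes. Hence $d\alpha_j=p_j\,d\theta$ along every line of constant $s$.

As $y\to+\infty$ along such a line, $\theta\to0$ and $z_i/z_j\to1$. By dimensional analysis the $\alpha_j$ depend only on $\theta$ and these ratios, and at the limiting point they vanish by symmetry. Integrating from there gives

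$$
\alpha_j=\int_0^\theta d\vartheta\,\frac{(x+r_j^2)^{-1}}{\sum_l(x+r_l^2)^{-1}},\qquad
\prod_l\Bigl(1+\frac{x}{r_l^2}\Bigr)=\frac{\sin^2\theta}{\sin^2\vartheta}.
\tag{21}
$$

The second equation expresses the constancy of $s$. It defines $x(\vartheta)$ as its unique root with $x>-\min_lr_l^2$.

Finally, we apply the golden rule with $\langle A_{ij}(\tau)A_{ji}(0)\rangle=(\pi T/\sin\pi T\tau)^4$. A voltage $V$ between channels $i$ and $j$ produces the particle current $(\pi/3)\,t_{ij}^2\,eV[(eV)^2+4\pi^2T^2]$. In linear response $I_i=\sum_jG_{ij}(V_i-V_j)$, and as $T\to0$

$$
\boxed{\;G_{ij}=G_0\,\frac{8\pi^2}{3k^2}\left(\frac{T}{E_0}\right)^2
\left[\frac{r_ir_j\,\sin(\alpha_i-\alpha_j)}{(r_i^2-r_j^2)\,\sin\theta}\right]^2.\;}
\tag{22}
$$

Equations (5), (21) and (22) are our main result. The conductance between two leads is the sum of $G_{ij}$ over their channels.

We first compare with the spinless case, $k=2$. The integral (21) is then elementary and gives

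$$
\sin(\alpha_2-\alpha_1)=\frac{(r_1^2-r_2^2)\sin\theta}{|r_1+r_2e^{i\theta}|^2}.
$$

Thus $t_{12}=1/4\pi\Gamma_0$ and $G=G_0\pi^2T^2/6\Gamma_0^2$. This is the low-temperature limit of Eq. (1).

For $k$ equal amplitudes, Eqs. (19) and (22) become

$$
t=\frac{S(\theta)}{\pi k^2E_0},\qquad
G_{ij}=G_0\,\frac{8\pi^2}{3k^4}\left(\frac{T}{E_0}\right)^2S^2(\theta),\qquad
S(\theta)=\frac{\int_0^\theta\sin^{2/k}\vartheta\,d\vartheta}{\sin^{1+2/k}\theta}.
\tag{23}
$$

Near resonance the scale $E_0/S$ vanishes as $|N-\frac12|^{(k+2)/k}$. This is the exponent of the $k$-channel Kondo model in a magnetic field [19], which was not an input. For $k=3$ and $r\to0$, Eq. (23) gives both the magnitude and the gate dependence of the Fermi-liquid scale. The form $|\cos\pi N|^{5/3}$ has the right exponent but is not exact in this limit.

Equation (23) can also be tested at every $k$ against thermodynamics. For equal couplings, Eq. (6) shows that $d_{ij}^2-A_{ij}-A_{ji}$ has no singularity at $U$. Its two-point function with $H'$ must therefore vanish, which fixes $H'=-t(\sum_{i\ne j}A_{ij}+2\sum_jb_j^2)$. Since $\langle\sum_jb_j^2\rangle=(k-1)\pi^2T^2/6$, the partition function contains the term

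$$
\delta\ln Z=\frac{(k-1)S(\theta)}{12k}\,\frac{T}{E_*},\qquad E_*=\frac{kE_0}{4\pi}.
\tag{24}
$$

Lukyanov's proposal [10] is $Z\propto\nu^{2\nu\cos\theta}\,\mathcal W/\Gamma(1+2\nu\cos\theta)$, with $\nu=E_*/T$ and the same $E_*$. For $\theta<\pi/2$, $\mathcal W$ is the Wronskian of the solutions of $\Xi''=\nu^2q\,\Xi$ that decay at $u\to\pm\infty$, where $q(u)=(1+e^u)^k-\sin^2\theta$. The WKB and Stirling expansions give the coefficient of $1/\nu$ in $\ln Z$ as

$$
\frac1{32}\int\frac{q'^2\,du}{q^{5/2}}-\frac1{24\cos\theta}
=\frac{k-1}{24}\int_1^\infty\frac{dw}{w^2\sqrt{w^k-\sin^2\theta}}
=\frac{(k-1)S(\theta)}{12k}.
$$

Here we set $w=1+e^u$, integrated by parts twice, and substituted $w^k=\sin^2\theta/\sin^2\vartheta$. The result coincides with (24), including its normalization.

We now return to two single-mode contacts with spin, for which $E_0=8\gamma E_Cr_L^2r_R^2/[\pi\,\Gamma(3/4)^4]$. Summing (22) over the four left–right pairs gives

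$$
\begin{gathered}
G=G_0\,\frac{2\pi^2}{3}\left(\frac{T}{E_0}\right)^2
\left[\frac{r_Lr_R\,\sin\delta}{(r_L^2-r_R^2)\sin\theta}\right]^2,\\
\delta=\frac12\int_0^\theta d\vartheta
\left[1+\frac{4r_L^2r_R^2}{(r_L^2-r_R^2)^2}\,\frac{\sin\theta}{\sin\vartheta}\right]^{-1/2}.
\end{gathered}
\tag{25}
$$

This is the off-resonance, low-temperature limit of the series left unsummed in Ref. [4]. It satisfies the bound (17). For equal contacts, the conductance at the bottom of a valley is $G_0\pi^2T^2/54E_0^2$.

The same amplitudes determine the peaks when the contacts are unequal. For $r_L>r_R$, the system on resonance flows to the fixed point at which the left contact is closed and the right one is open [4]. The line shape near that point is (2), and two matching conditions fix its parameters.

First, the two right channels form a $k=2$ problem there, so $t_{R\uparrow,R\downarrow}=1/4\pi\Gamma_R$. By Eqs. (19) and (21), this amplitude equals $(r_R^2/4\pi\sigma)\int_0^\theta p_R\,d\vartheta/(x+r_R^2)$, where $p_R$ is the integrand in (21). As $\theta\to\pi$,

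$$
p_R\to\frac12,\qquad x+r_R^2\simeq\frac{r_L^2r_R^2\sin\theta}{(r_L^2-r_R^2)\sin\vartheta},
$$

which determines $\Gamma_R$. Second, the tail of (2) at $T\ll\Gamma_R$ is $16G_{\max}T/3\pi\Gamma_R$. It must equal (25) with $\delta\to\pi/2$. Together these give

$$
\Gamma_R=\frac{E_0\,r_L^2\sin^2\theta}{r_L^2-r_R^2},\qquad
G_{\max}=G_0\,\frac{\pi^4\,\Gamma(3/4)^4}{64}\,\frac{T}{\gamma E_C}\,\frac{r_L^2}{(r_L^2-r_R^2)^3}.
\tag{26}
$$

These expressions hold for $T\to0$ and $\theta\to\pi$ at fixed $\Gamma_R/T$. They define a crossover scale proportional to $(r_L-r_R)^3$. This agrees with the dimension $2/3$ of the channel anisotropy at the four-channel Kondo fixed point [19], which again was not an input.

To summarize, an anomalous conservation law fixes the inelastic co-tunneling amplitudes of a dot with any number of nearly open channels. It gives the valley conductance (22) with no adjustable constant. For electrons with spin and any unequal pair of nearly open contacts, Eqs. (2), (25) and (26) describe the whole low-temperature Coulomb oscillation. For $k\ge3$ we have not obtained the conductance at $T\sim E_0$, where we have only the bound (16), or the peak shape for identical channels.
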